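\documentclass{article}
\usepackage{amsmath}
\newcommand{\Q}{{\cal Q}}
\newcommand{\I}{{\cal I}}
\newcommand{\N}{{\cal N}}
\newcommand{\D}{{\cal D}}

\title{Contribution of interacting nucleons to\\
the neutrino electromagnetic vertex in matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the nuclear force modifies the electromagnetic vertex of a
neutrino in a dilute gas of neutrons and protons. The three form factors are
obtained as functions of the photon energy and momentum, to second order in
the fugacities and to all orders in the $S$-wave interaction. The deuteron, the
effective ranges and the two-body currents are included. At long wavelength
the new term in the axial form factor can exceed the free-gas result by an order
of magnitude at fugacities of one percent. We also give closed formulas for the
corrections to the induced charge of the neutrino and to its dispersion
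relation in a magnetic field.
\end{abstract}

\section{Introduction}

A neutrino in matter couples to the electromagnetic field through the
particles of the medium. The coupling induced by an electron gas was calculated
in Ref.~\cite{dnp}. D'Olivo and Nieves~\cite{dn} added the nucleons, with their
anomalous magnetic moments, and expressed the result in terms of three form
factors $T_{T,L,P}$. The static limit of $T_P$ gives the shift of the neutrino
energy in a magnetic field. Its nucleon part, also studied in
Refs.~\cite{nssv,als}, enters the active--sterile oscillations that have been
proposed as an origin of pulsar velocities~\cite{ks}. The nucleon part of the
induced charge in a magnetized medium was obtained in Ref.~\cite{nieves}.

These calculations treat the nucleons as ideal gases. That is questionable
even at low density, because the scattering lengths are large and the deuteron
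is bound. Moreover, several ideal-gas terms are unusually small. The leading
terms of $T_{T,L}$ are proportional to $1-4\sin^2\theta_W$, and at long
wavelength $T_P$ is a purely relativistic effect. Neutron--proton correlations
are subject to neither suppression.

Such correlations have been studied mainly in connection with neutrino
opacities. The random phase approximation~\cite{rplp} reaches high densities,
but it requires a model particle--hole interaction and omits bound states. At
low density the fugacity expansion is systematic. Horowitz
{\em et al.}~\cite{horowitz} used it to find the equal-time structure factors of
neutron--proton matter at zero momentum transfer. Bedaque
{\em et al.}~\cite{bedaque} found the energy and momentum dependence for pure
neutron matter, replacing the ladder sum by a pseudopotential. Exact
second-order response functions are known for atomic gases with a single
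zero-range channel~\cite{hu,shen,nishida}. The importance of the resonant $np$
interaction for spin relaxation and neutrino bremsstrahlung was pointed out in
Ref.~\cite{bartl}.

Here we calculate the second-order term of the neutrino electromagnetic vertex,
which to our knowledge has not been obtained before. It requires the dispersive
as well as the absorptive parts of the density, current and spin responses,
for a mixture in which the external fields connect two different resonant
channels. The main result, Eq.~(\ref{main}), gives the three form factors with
no approximation to the ladder sum and no expansion in the photon energy or
momentum. It is complete through next-to-leading order in the pionless
effective theory~\cite{crs}. We use the resolvent form of the virial
expansion~\cite{bu} and the dibaryon description of the two-nucleon
system~\cite{dibaryon,ds}.

\section{Calculation of the vertex for interacting nucleons}
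\label{sec:calc}

We keep the conventions of Ref.~\cite{dn}. The medium has velocity
$v=(1,\vec 0)$ and temperature $T=1/\beta$, and the photon momentum is
$q=(\Omega,\vec\Q)$. The nucleon part of the vertex is
\begin{equation}
\Gamma^{(nucl)}_\mu=(T_TR_{\mu\nu}+T_LQ_{\mu\nu}+T_PP_{\mu\nu})\gamma^\nu L\,.
\end{equation}
Here $L=(1-\gamma_5)/2$, $Q_{\mu\nu}=\tilde v_\mu\tilde v_\nu/\tilde v^2$,
$R_{\mu\nu}=\tilde g_{\mu\nu}-Q_{\mu\nu}$ and
$P_{\mu\nu}=i\epsilon_{\mu\nu\alpha\beta}q^\alpha v^\beta/\Q$, with
$\tilde g_{\mu\nu}=g_{\mu\nu}-q_\mu q_\nu/q^2$ and
$\tilde v_\mu=\tilde g_{\mu\nu}v^\nu$.

The nucleons have a common mass $m$, charges $\eta_p=1$, $\eta_n=0$, and total
magnetic moments $\mu_p=2.79$, $\mu_n=-1.91$. Their vector, axial and magnetic
neutral-current couplings are
\begin{equation}
\begin{gathered}
a_p=\tfrac12-2\sin^2\theta_W\,,\qquad a_n=-\tfrac12\,,\qquad
b_n=-b_p=\tfrac12g_A\,,\\
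\mu^Z_{p,n}=\pm\tfrac12(\mu_p-\mu_n)-2\sin^2\theta_W\,\mu_{p,n}\,.
\end{gathered}
\end{equation}

The vertex is $\sqrt2G_F$ times the neutral current induced by a unit
electromagnetic potential. Choose the $z$ axis perpendicular to $\vec\Q$. For
two sets of couplings $x_i$ and $y_i$ define the sums over nucleons
\begin{equation}
X=\sum_i x_iO_i\,e^{-i\vec\Q\cdot\vec r_i}\,,\qquad
Y=\sum_i y_iO_i\,e^{i\vec\Q\cdot\vec r_i}\,,
\end{equation}
supplemented by the two-body terms of Appendix~\ref{app:pairs}. The retarded
response in a volume $V$ is
\begin{equation}\label{kubo}
\chi[x,y]=\frac1V\sum_{a,b}\frac{({\cal P}_a-{\cal P}_b)X_{ab}Y_{ba}}
{E_b-E_a-\Omega}\,,\qquad {\rm Im}\,\Omega>0\,,
\end{equation}
where ${\cal P}_a$ is the grand canonical probability of the exact eigenstate
$a$. We write $\chi_0$, $\chi_J$ and $\chi_\sigma$ for $O=1$, $p_z/m$ and
$\sigma_z$, respectively.

For nonrelativistic nucleons, $A^0$ couples to the density and $\vec A$ to the
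convection current, both weighted by $|e|\eta$. The field $\vec B$ couples to
the spin density weighted by $|e|\mu/2m$. The neutral current consists of the
density and convection current weighted by $a$, the curl of the spin density
weighted by $\mu^Z/2m$, and the spin density weighted by $b$. The convection
current includes a diamagnetic term $-|e|\D\vec A$, with $\D=a_pn_p/m$ in an
ideal gas. An $S$-wave force is invariant under spin rotations, so correlators
with a single spin operator vanish. Therefore, with $g\equiv\sqrt2G_F|e|$,
\begin{equation}\label{Tchi}
\begin{aligned}
T_L&=g\,\frac{q^2}{\Q^2}\,\chi_0[a,\eta]\,,\qquad
T_P=g\,\frac{\Q}{2m}\,\chi_\sigma[b,\mu]\,,\\
T_T&=g\left\{\chi_J[a,\eta]-\D+\frac{\Q^2}{4m^2}\chi_\sigma[\mu^Z,\mu]\right\}.
\end{aligned}
\end{equation}
For a classical ideal gas, in the static limit and at small $\Q$, these give
$T_L=-g\beta a_pn_p$ and $T_P=(g\Q\beta/2m)\sum_ib_i\mu_in_i$, in agreement with
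Ref.~\cite{dn}.

We now expand Eq.~(\ref{kubo}) in the fugacities $z_n$ and $z_p$. The operators
$X$ and $Y$ conserve both nucleon numbers and annihilate the vacuum. To second
order, the partition function that normalizes ${\cal P}_a$ is thus needed only in
the zero- and one-body sectors. The interaction enters solely through the
two-body terms of the sum, and
\begin{equation}\label{split}
T_{T,L,P}=T^{(0)}_{T,L,P}+\Delta T_{T,L,P}+O(z^3)\,,
\end{equation}
where $T^{(0)}$ is the one-loop result of Ref.~\cite{dn} at the same
fugacities.

Let $G(E)=(E-H)^{-1}$ be the resolvent of a pair, $G_0$ its free counterpart,
and
\begin{equation}
W(E,E')=\frac1V{\rm Tr}\left[G(E)XG(E')Y-G_0(E)XG_0(E')Y\right].
\end{equation}
Then
\begin{equation}\label{contour}
\Delta\chi=-\sum_{(12)}z_1z_2\oint\frac{dE}{2\pi i}\,e^{-\beta E}
\left[W(E,E+\Omega)+W(E-\Omega,E)\right],
\end{equation}
where $(12)$ runs once over $np$, $nn$ and $pp$. The contour encircles the real
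spectrum counterclockwise within the strip $|{\rm Im}\,E|<{\rm Im}\,\Omega$.
Indeed, the residue of the first term at $E_a$ gives the part of
Eq.~(\ref{kubo}) containing ${\cal P}_a$, and that of the second at $E_b$ gives
the part containing ${\cal P}_b$. At $\Omega=0$ the bracket is replaced by the
single term $W(E,E)$, with both sets of poles enclosed.

For a pair of total momentum $\vec P$, put $E=P^2/4m+\varepsilon$ and
$\kappa=\sqrt{-m\varepsilon}$, with ${\rm Re}\,\kappa>0$. The scattering
amplitudes in the singlet and triplet channels, $j=s,t$, are
\begin{equation}\label{amp}
f_j=\frac{1}{\kappa+p_j}\,,\qquad
p_j=-\frac1{\alpha_j}-\frac12r_j\kappa^2\,.
\end{equation}
Here $p_j$ is $k\cot\delta_j$ at $k^2=-\kappa^2$, $\alpha_j$ is the scattering
length and $r_j$ is the effective range. We denote by $\gamma_j$ the shallow
root of $\kappa+p_j=0$, so that the deuteron binding energy is
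$E_d=\gamma_t^2/m$. The two-body currents introduce three more lengths:
$\rho_A$ (axial), $\rho_M$ (isovector magnetic) and $\rho_0$ (isoscalar
magnetic). Our formulas are to be read as series in the $r$'s and $\rho$'s, as
explained in Appendix~\ref{app:pairs}.

As shown there, $G-G_0$ is separable and proportional to the spin matrix $f$
with eigenvalues $f_s$ and $f_t$. For identical nucleons we may compute as if
they were distinguishable, with $f_t=0$. This is because the states that are
symmetric under exchange then do not interact, and cancel in $W$.

The trace $W$ has two terms with one factor of $f$ and one term with two. Let a
prime denote evaluation at energy $E'$ and total momentum $\vec P+\vec\Q$. A
vertex shifts the relative momentum by $\vec\Q/2$ or $-\vec\Q/2$, according to
the nucleon on which it acts. The propagators therefore have the denominators
$D_0=k^2+\kappa'^2$ and $D_\pm=(\vec k\pm\vec\Q/2)^2+\kappa^2$. With
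$\int_k=4\pi\int d^3k/(2\pi)^3$, the integrals that occur are
\begin{equation}\label{JSM}
\begin{aligned}
J&=\int_k\frac1{D_0D_+}=\frac2\Q\arctan\frac{\Q}{2(\kappa+\kappa')}\,,\\
S&=\int_k\frac1{D_0D_+^2}=\frac{1}{2\kappa[(\kappa+\kappa')^2+\Q^2/4]}\,,\\
M&=\int_k\frac1{D_0D_+D_-}
=\frac{J-\Q^{-1}\arctan(\Q/2\kappa)}{\kappa^2-\kappa'^2+\Q^2/4}\,.
\end{aligned}
\end{equation}
The first is the Fourier transform of a product of two Yukawa functions, and
the second is $-\partial J/\partial\kappa^2$. The third follows from
$D_++D_--2D_0=2(\kappa^2-\kappa'^2+\Q^2/4)$. We also need $S_\perp$ and
$M_\perp$, which have an additional $k_z^2$ in the numerator. Averaging over the
direction of $\vec k$ in the plane perpendicular to $\vec\Q$ gives
\begin{equation}
S_\perp=\frac12\int_0^\infty d\xi\,
S\big(\sqrt{\kappa^2+\xi},\sqrt{\kappa'^2+\xi}\,\big)\,,
\end{equation}
and likewise for $M_\perp$.

For the density and spin responses, write $\hat x_i=x_iO_i$ and
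$\hat y_i=y_iO_i$. Then $W=m^2\int F\,d^3P/(2\pi)^3$, where
\begin{equation}\label{Fgen}
\begin{aligned}
F={}&\Big\{{\rm tr}\,f\big[(\hat x_1\hat y_1+\hat x_2\hat y_2)S
+(\hat x_1\hat y_2+\hat x_2\hat y_1)M\big]
+(\kappa\leftrightarrow\kappa')\Big\}\\
&+{\rm tr}\,[f\Lambda_xf'\Lambda_y]\,,
\end{aligned}
\end{equation}
with the pair vertices $\Lambda$ of Eq.~(\ref{Lambda}). The spin traces are
${\rm tr}\,f=f_s+3f_t\equiv\bar f$ and
${\rm tr}\,f\sigma_{1z}\sigma_{2z}=f_t-f_s$. In terms of
\begin{equation}
u=x_1y_1+x_2y_2\,,\quad \bar u=x_1y_2+x_2y_1\,,\quad
w_\pm=u\pm\bar u=(x_1\pm x_2)(y_1\pm y_2)\,,
\end{equation}
and the multiplicities $\nu_s=1$, $\nu_t=3$, we obtain
\begin{align}
F_0={}&\big\{\bar f\,(uS+\bar uM)+(\kappa\leftrightarrow\kappa')\big\}
+w_+\sum_j\nu_jf_jf_j'\,(J-\tfrac12r_j)^2\,,\label{F0}\\
F_\sigma={}&\big\{u\bar fS+\bar u(f_t-f_s)M
+(\kappa\leftrightarrow\kappa')\big\}
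+2w_+f_tf_t'\,(J-\tfrac12\rho_0)^2\nonumber\\
&+w_-(f_sf_t'+f_tf_s')(J-\tfrac12\rho_x)(J-\tfrac12\rho_y)\,.\label{Fs}
\end{align}
The length $\rho_x$ equals $\rho_A$ for $x=b$, and $\rho_M$ for $x=\mu,\mu^Z$.

In the current response the nucleon momenta are $P_z/2\pm k_z$, and the terms
odd in $k_z$ vanish. The integrand of $W$ is then $\frac14P_z^2F_0+F_\perp$, with
\begin{equation}\label{Fperp}
F_\perp=\bar f\,(uS_\perp-\bar uM_\perp)+(\kappa\leftrightarrow\kappa')\,.
\end{equation}

All the $F$'s are symmetric in $\kappa$ and $\kappa'$. After the change
$\vec P\to-\vec P-\vec\Q$, the second term of Eq.~(\ref{contour}) is the first
with $\Omega\to-\Omega$. We therefore define
\begin{equation}\label{avg}
\begin{aligned}
\I[h]&=-\oint\frac{d\varepsilon}{2\pi i}\,e^{-\beta\varepsilon}h\,,\qquad
\kappa_\pm^2=\kappa^2+\tfrac12\vec P\cdot\vec\Q+\tfrac14\Q^2\mp m\Omega\,,\\
\langle F\rangle&=\sum_{(12)}z_1z_2\int\frac{d^3P}{(2\pi)^3}\,
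e^{-\beta P^2/4m}\,\I\big[F(\kappa,\kappa_+)+F(\kappa,\kappa_-)\big]\,,
\end{aligned}
\end{equation}
and arrive at
\begin{equation}\label{main}
\boxed{\begin{aligned}
\Delta T_L&=g\,m^2\frac{q^2}{\Q^2}\,\big\langle F_0[a,\eta]\big\rangle\,,\qquad
\Delta T_P=\tfrac12\,g\,m\Q\,\big\langle F_\sigma[b,\mu]\big\rangle\,,\\
\Delta T_T&=g\,\Big\langle\tfrac14P_z^2F_0[a,\eta]+F_\perp[a,\eta]
+\tfrac14\Q^2F_\sigma[\mu^Z,\mu]\Big\rangle-g\,\Delta\D\,.
\end{aligned}}
\end{equation}
With $\lambda=\sqrt{2\pi/mT}$, the diamagnetic term derived in
Appendix~\ref{app:pairs} is
\begin{equation}\label{dia}
\Delta\D=\frac{2^{3/2}}{\lambda^3}\sum_{(12)}z_1z_2\,
\I\Big[\sum_j\nu_jf_j\Big(\frac{u}{2\kappa}-\frac{w_+r_j}{4}\Big)\Big]\,,
\end{equation}
where $u$ and $w_+$ refer to the couplings $[a,\eta]$.

Eq.~(\ref{main}) simplifies considerably for $\Q\to0$. We quote the results
here and derive them in Appendix~\ref{app:smallq}. They involve the pair density
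\begin{equation}
\N=2^{3/2}z_nz_p/\lambda^3=\lambda^3n_nn_p/\sqrt2+O(z^3)\,,
\end{equation}
where $n_n$ and $n_p$ count all nucleons, bound or free.

In the static limit the $np$ pairs give
\begin{equation}\label{static}
\begin{aligned}
\Delta T_L(0,\Q\to0)&=-g\beta(a_p+a_n)\,\N\,(Z_s+3Z_t)\,,\\
\Delta T_P(0,\Q\to0)&=-\frac{g\,g_A\Q}{2m}(\mu_p-\mu_n)\,\N K_0\,.
\end{aligned}
\end{equation}
Like pairs do not contribute to $\Delta T_P$ in this limit, and the $pp$ term of
$\Delta T_L$ is included in Eq.~(\ref{charge}) below. Put
$\hat\gamma_j=\gamma_j/\sqrt{mT}$, $\hat r_j=r_j\sqrt{mT}$ and
$\hat\rho=\rho\sqrt{mT}$, and define
\begin{equation}
h_0(x)=e^{x^2}(1+{\rm erf}\,x)\,,\qquad
h_{l+1}(x)=\frac{h_l(x)-h_l(0)}{x}\,.
\end{equation}
To first order in the ranges,
\begin{align}
Z_j={}&\frac12h_0(\hat\gamma_j)-\frac{\hat r_j}{4\sqrt\pi}\,,\label{Z}\\
TK_0={}&\frac14\sum_{j=s,t}\Big[(1+r_j\gamma_j)h_2(\hat\gamma_j)
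+\frac{\hat r_j}{\sqrt\pi}\Big]\nonumber\\
&+\Big(1+\frac{r_s\gamma_s+r_t\gamma_t}{2}\Big)
\frac{h_1(\hat\gamma_t)-h_1(\hat\gamma_s)}{2(\hat\gamma_t-\hat\gamma_s)}
\nonumber\\
&+\Big(\frac{\hat r_s+\hat r_t}{2}-\hat\rho_A-\hat\rho_M\Big)
\frac{h_0(\hat\gamma_t)-h_0(\hat\gamma_s)}{2(\hat\gamma_t-\hat\gamma_s)}\,.
\label{K0}
\end{align}
The $Z_j$ are the familiar Beth--Uhlenbeck integrals~\cite{bu}. The function
$K_0$ is not of that type, since it is not a sum over channels.

In the long wavelength limit, $\Q\to0$ at fixed $\Omega\neq0$, the full nucleon
form factors are
\begin{align}
T_T=T_L&=-\frac gm\big[a_pn_p-(a_p-a_n)\,\N R(\Omega)\big]\,,\label{TTlong}\\
T_P&=-\frac{g\,g_A\Q}{4m^2}\big[\mu_pn_p-\mu_nn_n
+2m(\mu_p-\mu_n)\,\N K(\Omega)\big]\,.\label{TPlong}
\end{align}
The terms linear in the densities are those of Ref.~\cite{dn}. The new
functions are
\begin{align}
R(\Omega)&=\frac{\I\big[\Psi(\kappa,\kappa_+)+\Psi(\kappa,\kappa_-)
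-\Psi(\kappa,\kappa)\big]}{m\Omega^2}-\frac m4\,\I[r_sf_s+3r_tf_t]\,,
\label{R}\\
K(\Omega)&=\frac{\I\big[\Phi(\kappa,\kappa_+)+\Phi(\kappa,\kappa_-)
-\Phi(\kappa,\kappa)\big]}{\Omega^2}\,,\label{K}
\end{align}
where now $\kappa_\pm^2=\kappa^2\mp m\Omega$, and
\begin{equation}\label{PhiPsi}
\begin{gathered}
\Psi(\kappa,\kappa')=\tfrac13\big(\bar f\kappa'^3+\bar f'\kappa^3\big)\,,\qquad
\Phi(\kappa,\kappa')=f_sf_t'N_AN_M+(\kappa\leftrightarrow\kappa')\,,\\
N_{A,M}=p_s-p_t'+\tfrac12\rho_{A,M}(\kappa^2-\kappa'^2)\,.
\end{gathered}
\end{equation}

\section{Discussion and Applications}

The vertex in matter is the sum of Eq.~(\ref{split}) and the electron term of
Ref.~\cite{dnp}. The comparisons below refer to the nucleon part, which is the
same for all active flavors.

Our formulas require $z_{n,p}\ll1$. They also require $\Q$, $\sqrt{mT}$ and
$\sqrt{m|\Omega|}$ to lie below the pion mass. Higher partial waves, the tensor
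force, the Coulomb force and relativistic corrections to $\Delta T$ are omitted.
Nuclei heavier than the deuteron belong to higher orders in $z$ and must be
scarce. For $\Omega\neq0$, either $|\Omega|$ or $\Q\sqrt{T/m}$ must also be large
compared with the collision rate, below which a fugacity expansion has to be
resummed (see Ref.~\cite{nishida}).

For illustration we insert in the closed formulas $T=5$~MeV,
$\sin^2\theta_W=0.23$, $\gamma_t=0.232~{\rm fm}^{-1}$,
$\gamma_s=-0.040~{\rm fm}^{-1}$, $r_t=1.76$~fm and $r_s=2.73$~fm. We take
$\rho_M=1.9$~fm and $\rho_A=(r_s+r_t)/2$, as discussed in
Appendix~\ref{app:pairs}. This gives
\begin{equation}\label{numbers}
Z_s\simeq0.31\,,\qquad Z_t\simeq1.20\,,\qquad TK_0\simeq1.36\,.
\end{equation}
The range corrections are about $30\%$ in $Z_s$ and $10\%$ in the other two
quantities, so the numbers that follow are indicative.

Consider first $T_L(0,\Q\to0)$, which determines the induced charge of the
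neutrino~\cite{np}. The densities are
\begin{equation}\label{dens}
n_i=\frac{2}{\lambda^3}\Big[z_i-\frac{z_i^2}{2^{3/2}}+2^{3/2}z_i^2Z_{ii}\Big]
+\N(Z_s+3Z_t)\,,
\end{equation}
where $Z_{ii}$ is Eq.~(\ref{Z}) for the singlet channel of the pair $ii$. Adding
the ideal-gas, $pp$ and $np$ terms, and eliminating the fugacities, we find
\begin{equation}\label{charge}
T_L(0,\Q\to0)=-g\beta n_p\Big\{a_p+\frac{\lambda^3}{\sqrt2}
\Big[a_pn_p\big(2Z_{pp}-\tfrac14\big)+a_nn_n(Z_s+3Z_t)\Big]\Big\}.
\end{equation}
This equals $-g\beta\sum_ia_i\,z_p\,\partial n_i/\partial z_p$, as thermodynamics
requires, and these derivatives are the ones that appear in
Ref.~\cite{horowitz}. The protons that screen a charge carry neutrons with them,
and $a_n\simeq-12a_p$. As a result the nucleon part of the induced charge
changes sign at $\lambda^3n_n\simeq0.03$, that is, at $z_n\simeq0.015$.

The effect on $T_P$ at long wavelength is larger. In an ideal nonrelativistic gas
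the neutron and proton spins are separately conserved, so they do not respond to
a uniform oscillating field. The nuclear force conserves only their sum. When
$\Omega$, $T$ and $E_d$ are comparable, $K$ is of order $1/T$, and the last term
of Eq.~(\ref{TPlong}) is of relative order $zm/T$ rather than $z$.

This term also has an absorptive part. Define the spectral densities
\begin{equation}
\varrho_j(\varepsilon)=\frac{{\rm Im}f_j(\varepsilon+i0)}{\pi}
=\frac{k\,\theta(\varepsilon)}{\pi(k^2+p_j^2)}
+\delta_{jt}\,\frac{2\gamma_t\,\delta(\varepsilon+E_d)}{m(1-\gamma_tr_t)}\,,
\end{equation}
with $k=\sqrt{m\varepsilon}$. We collapse the contour in Eq.~(\ref{K}) onto the
real axis and shift $\varepsilon$ by $\Omega$ in the $\kappa_-$ term. For
$\Omega>0$ this gives
\begin{equation}\label{ImK}
{\rm Im}\,K=\frac{\pi(1-e^{-\beta\Omega})}{\Omega^2}\int d\varepsilon\,
e^{-\beta\varepsilon}\big[\varrho_s(\varepsilon)\varrho_t(\varepsilon+\Omega)
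N_AN_M+(s\leftrightarrow t)\big]\,,
\end{equation}
with $N_{A,M}$ evaluated at the singlet and triplet energies of each term. The
part due to deuteron breakup is
\begin{equation}\label{ImKd}
{\rm Im}\,K_d=\frac{2\gamma_t\,e^{\beta E_d}(1-e^{-\beta\Omega})}
{m\Omega^2(1-\gamma_tr_t)}\,\frac{kN_AN_M}{k^2+p_s^2}\,,
\end{equation}
where $k^2=m(\Omega-E_d)$ and $N_{A,M}=p_s+\gamma_t-\frac12\rho_{A,M}m\Omega$. In
the same way,
\begin{equation}\label{ImRd}
{\rm Im}\,R_d=\frac{2\gamma_t\,e^{\beta E_d}(1-e^{-\beta\Omega})}
{1-\gamma_tr_t}\,\frac{k^3}{m^2\Omega^2}\,.
\end{equation}

At $\Omega=3$~MeV, Eq.~(\ref{ImKd}) gives
${\rm Im}\,K_d\simeq0.75~{\rm MeV}^{-1}$. Take a density of
$10^{11}~{\rm g/cm^3}$ and a proton fraction of $0.3$, for which
$\lambda^3(n_n+n_p)\simeq0.022$ and $z_n\simeq0.008$. The breakup term in
Eq.~(\ref{TPlong}) is then about ten times the entire one-loop nucleon term in
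magnitude. Thus the ideal gas fails to give the leading nucleon contribution to
this form factor even when the matter is very dilute. The electron term is still
the largest one at this density, but the pair term grows as the square of the
density.

These formulas can be checked by replacing the weak couplings with the
electromagnetic ones. The deuteron terms of
$e^2\,{\rm Im}(\chi_J+\Omega^2\chi_\sigma/4m^2)$, divided by
$\Omega(1-e^{-\beta\Omega})$ and by the deuteron density $3\N e^{\beta E_d}$, must
then give the photodisintegration cross section. From Eqs.~(\ref{ImKd}) and
(\ref{ImRd}) we get
\begin{equation}
\sigma_{\gamma d}=\frac{e^2\gamma_t}{1-\gamma_tr_t}
\left[\frac{2k^3}{3(k^2+\gamma_t^2)^3}
+\frac{(\mu_p-\mu_n)^2\,kN_M^2}{6m^2(k^2+\gamma_t^2)(k^2+p_s^2)}\right],
\end{equation}
which is the known sum of the electric and magnetic dipole cross
sections~\cite{bl,ds}.

\section{Dispersion relation in a magnetic field}

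In a weak, static and uniform field, a neutrino moving in the direction
$\hat k$ has its energy shifted by $-c\,\hat k\cdot\vec B$, where $c$ is the
limit of $T_P(0,\Q)/\Q$ as $\Q\to0$~\cite{dnp,dn}. To second order, the
ideal-gas spin susceptibility of each species is
$(2\beta/\lambda^3)(z_i-z_i^2/\sqrt2)$. We add Eq.~(\ref{static}) and eliminate
the fugacities with Eq.~(\ref{dens}), which gives
\begin{equation}\label{c}
\begin{aligned}
c^{(nucl)}=-\frac{g\,g_A\beta}{4m}\Big\{&\sum_{i=n,p}|\mu_i|\,n_i
\Big[1-\frac{\lambda^3n_i}{\sqrt2}\Big(\frac14+2Z_{ii}\Big)\Big]\\
&-(\mu_p-\mu_n)\frac{\lambda^3n_nn_p}{\sqrt2}\,
\big(Z_s+3Z_t-2TK_0\big)\Big\}\,.
\end{aligned}
\end{equation}
The leading term is the result of Refs.~\cite{dn,nssv,als}, and the $\frac14$ is
the first effect of degeneracy. The remaining terms are due to the nuclear
force. With Eq.~(\ref{numbers}), $Z_{ii}\simeq Z_s$ and a proton fraction of
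$0.3$, the classical value of $c^{(nucl)}$ is multiplied by approximately
$1-0.7\lambda^3(n_n+n_p)$.

Eq.~(\ref{c}) cannot be obtained from the spin virial coefficients of
Ref.~\cite{horowitz}. Those are defined by assigning a fugacity to each spin
state of each species, which for $S$ waves amounts to the replacement
\begin{equation}\label{curie}
TK_0\to Z_s+Z_t\,.
\end{equation}
This is correct for the equal-time correlation considered there, and our
$(Z_t-Z_s)/\sqrt2\simeq0.63$ agrees with the tabulated coefficient
$b^a_{pn}=0.640$ at 5~MeV. However, the neutrino energy depends on a
susceptibility. The two quantities differ because
$\vec\sigma_p-\vec\sigma_n$ is not conserved when the singlet and triplet
interactions are unequal.

At 5~MeV the last factor in Eq.~(\ref{c}) is $1.2$, whereas Eq.~(\ref{curie})
would give $0.9$. For $T\ll E_d$ the difference is qualitative. At zero range
Eq.~(\ref{K0}) becomes
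\begin{equation}
K_0\simeq\frac{e^{\beta E_d}}{E_d}
\left[\frac12+\frac{\gamma_t}{\gamma_t-\gamma_s}\right],
\end{equation}
while Eq.~(\ref{curie}) gives $\beta e^{\beta E_d}$. The deuteron has no
isovector spin moment for the field to align. It contributes to $c$ through
virtual transitions to the singlet continuum, by an amount per deuteron that
does not depend on the temperature, as in Van Vleck paramagnetism.

\section{Conclusions}

We have obtained the nucleon part of the neutrino electromagnetic vertex to
second order in the fugacities, with the $S$-wave force summed to all orders.
Eq.~(\ref{main}) gives the dispersive and absorptive parts of all three form
factors as functions of $\Omega$ and $\Q$. Its parameters are properties of two
nucleons in vacuum.

The ideal-gas results can fail well inside the dilute regime. At a temperature
of 5~MeV and fugacities near one percent, neutron--proton pairs dominate the
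nucleon part of $T_P$ for photon energies of a few MeV and long wavelength. At
similar fugacities they reverse the sign of the nucleon part of the induced
charge. The magnetic term of the dispersion relation is more stable, and
Eq.~(\ref{c}) gives its first correction in closed form. Degenerate matter lies
outside the reach of this expansion, and we make no claim about it.

\appendix
\section{The form factors at small photon momentum}\label{app:smallq}

At $\Q=0$, with $\delta=\kappa^2-\kappa'^2$, the integrals reduce to
\begin{equation}\label{Q0}
\begin{gathered}
J=\frac1{\kappa+\kappa'}\,,\qquad S=M=\frac{J^2}{2\kappa}\,,\\
S_\perp=M_\perp=\frac{J-\kappa^2S}{3}
=\frac{2\kappa'^3-2\kappa^3+3\kappa\delta}{6\delta^2}\,,
\end{gathered}
\end{equation}
and the Gaussian integral over $\vec P$ gives $2^{3/2}/\lambda^3$. Define
\begin{equation}
C_{st}=\frac{f_sJ^2}{2\kappa}+\frac{f_t'J^2}{2\kappa'}
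+f_sf_t'(J-\tfrac12\rho_A)(J-\tfrac12\rho_M)\,.
\end{equation}
Let $C_{ts}$ be the same with the channels interchanged. Let $C_{jj}$ be the
same with both channels equal to $j$ and both $\rho$'s equal to $r_j$. Then
$F_0=w_+\sum_j\nu_jC_{jj}$.

For the couplings $[b,\mu]$, like pairs have $u=\bar u$ and $f_t=0$, so their
$F_\sigma$ vanishes. The $np$ pairs have $w_+=0$, and
\begin{equation}
F_\sigma[b,\mu]=w_-(C_{st}+C_{ts})\,,\qquad w_-=-g_A(\mu_p-\mu_n)\,.
\end{equation}

{\em Static limit.} As noted after Eq.~(\ref{contour}), we need the single term
$F(\kappa,\kappa)$. At $\kappa'=\kappa$ we have
$C_{jj}=-\partial^2\ln(\kappa+p_j)/\partial(\kappa^2)^2$. An integration by parts
gives $m^2\I[C_{jj}]=\beta Z_j$. Eq.~(\ref{static}) follows, with
\begin{align}
Z_j&=m\,\I\Big[f_j\Big(\frac1{2\kappa}-\frac{r_j}2\Big)\Big]\,,\label{Zint}\\
K_0&=m^2\,\I\Big[\frac{f_s+f_t}{4\kappa^3}
+\frac{f_sf_t(1-\rho_A\kappa)(1-\rho_M\kappa)}{2\kappa^2}\Big]\,.\label{K0int}
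\end{align}
The operation $m\I$ is the inverse Laplace transform in $\kappa^2$, evaluated at
$\tau=\beta/m$. Hence
\begin{equation}
m\,\I[\kappa^{-l}]=\frac{\tau^{l/2-1}}{\Gamma(l/2)}\,,\qquad
m\,\I\Big[\frac{1}{\kappa^{l+1}(\kappa-\gamma)}\Big]
=\tau^{l/2}h_l(\gamma\sqrt\tau)\,.
\end{equation}
The second formula follows from the first by expanding in $\gamma$, because
$h_l(x)=\sum_{n\ge0}x^n/\Gamma(1+\frac{n+l}2)$. To first order in $r_j$,
\begin{equation}
f_j=\frac{1+\frac12r_j(\kappa+\gamma_j)}{\kappa-\gamma_j}
=\frac{1+r_j\gamma_j}{\kappa-\gamma_j}+\frac{r_j}2\,.
\end{equation}
We use the second form in the terms linear in $f$. In $f_sf_t$ we use the first,
and split $1/[(\kappa-\gamma_s)(\kappa-\gamma_t)]$ into partial fractions. This
yields Eqs.~(\ref{Z}) and (\ref{K0}).

Gauge invariance requires that a constant vector potential induce no current.
To verify this, note that $P_z^2$ averages to $2mT$ and that
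$S_\perp=1/8\kappa$ at $\kappa'=\kappa$. Apart from the factor
$2^{3/2}z_1z_2/\lambda^3$, each pair contributes to $\Delta\chi_J$ the amount
\begin{equation}
\frac{w_+}{2m}\sum_j\nu_jZ_j+w_-\,\I\Big[\frac{\bar f}{4\kappa}\Big]\,.
\end{equation}
By Eq.~(\ref{Zint}) and $w_++w_-=2u$, this equals the corresponding term of
Eq.~(\ref{dia}). Thus $\Delta T_T(0,\Q\to0)=0$.

{\em Long wavelength limit.} Now $\delta=\pm m\Omega$. From Eqs.~(\ref{amp}) and
(\ref{PhiPsi}),
\begin{equation}
(J-\tfrac12\rho_{A,M})\,\delta=\frac1{f_s}-\frac1{f_t'}-N_{A,M}\,.
\end{equation}
Substituting this in $C_{st}$, we obtain
\begin{equation}\label{ident}
\begin{aligned}
\delta^2C_{st}&=f_sf_t'N_AN_M+f_sU+f_t'U'-2\,,\\
U&=\frac{\kappa^2+\kappa'^2}{2\kappa}+2p_s-p_t'
+\tfrac12(\rho_A+\rho_M)\delta\,,\\
U'&=\frac{\kappa^2+\kappa'^2}{2\kappa'}+2p_t'-p_s
-\tfrac12(\rho_A+\rho_M)\delta\,.
\end{aligned}
\end{equation}
The term $f_t'U'$ contains $\kappa$ only through $\kappa^2=-m\varepsilon$. Like
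the constant, it is analytic inside the contour and drops out. Since $U$ is
linear in $\kappa'^2$, the sum of $f_sU$ over $\kappa'=\kappa_\pm$ is
$2+2f_s(p_s-p_t)$. Adding the corresponding term of $C_{ts}$ gives
\begin{equation}
4+2(f_s-f_t)(p_s-p_t)=4-2f_sf_t(p_s-p_t)^2=4-\Phi(\kappa,\kappa)\,.
\end{equation}
Therefore $\Delta\chi_\sigma=w_-\N K(\Omega)$, with $K$ given by Eq.~(\ref{K}).
This is the last term of Eq.~(\ref{TPlong}).

The same identity applies to $C_{jj}$, for which $N_{A,M}=0$. Hence $F_0$ does
not contribute to $\Delta T_T$ in this limit. In $F_\perp$, which is proportional
to $w_-$, we use the last form of $S_\perp$ in Eq.~(\ref{Q0}). Terms odd in
$\delta$ cancel, and we again discard those analytic inside the contour. What is
left is
\begin{equation}
\Delta\chi_J=\frac{(a_p-a_n)\,\N}{m^2\Omega^2}\,
\I\big[\Psi(\kappa,\kappa_+)+\Psi(\kappa,\kappa_-)-\Psi(\kappa,\kappa)\big]\,.
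\end{equation}
Finally, we put $w_+=2u-w_-$ in Eq.~(\ref{dia}). The terms proportional to $u$
supply the interaction part of $n_p$ in Eq.~(\ref{dens}), so that
\begin{equation}
\D=\frac{a_pn_p}{m}+\frac{a_p-a_n}{4}\,\N\,\I[r_sf_s+3r_tf_t]\,.
\end{equation}
These two equations give $T_T$ in Eq.~(\ref{TTlong}). The equality $T_L=T_T$ at
$\Q=0$ follows from isotropy and current conservation.

\section{Electromagnetic and neutral-current couplings of a nucleon pair}
\label{app:pairs}

We use the dibaryon formulation of Refs.~\cite{dibaryon,ds} in Hamiltonian
form. For each interacting spin state of a pair we add a state $|d\rangle$ of
energy $P^2/4m+\Delta_j$. It couples with constant amplitude $\zeta_j$ to
$|0\rangle$, the state of two nucleons at zero separation. The operator $G_0$
acts on the two-nucleon states only, and equals $-m/(k^2+\kappa^2)$. Summing the
geometric series gives
\begin{equation}\label{G}
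\begin{gathered}
G=G_0+|\phi(E)\rangle\,t\,\langle\phi(E^*)|\,,\qquad
|\phi\rangle=G_0|0\rangle+\zeta_j^{-1}|d\rangle\,,\\
t^{-1}=\frac{\varepsilon-\Delta_j}{\zeta_j^2}-\langle0|G_0|0\rangle\,.
\end{gathered}
\end{equation}
Here $\langle0|G_0|0\rangle=m\kappa/4\pi$, up to a constant that is absorbed in
$\Delta_j$. Thus $t=-4\pi f/m$, with $f$ given by Eq.~(\ref{amp}) and
$r_j=-8\pi/m^2\zeta_j^2$.

This Hamiltonian is Hermitian for $r_j<0$. The physical ranges are positive, and
then Eq.~(\ref{amp}) has a spurious pole near $\kappa=2/r_j$, outside the domain
of the effective theory. As usual, it is eliminated by expanding in $r_j$ at
fixed $\gamma_j$. Each term of that expansion gives a convergent integral in
Eq.~(\ref{avg}). In the breakup formulas we have left the range dependence
unexpanded, which changes them only beyond first order.

The state $|d\rangle$ has mass $2m$ and carries the sum of the charges of its
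constituents. Minimal coupling therefore fixes its density to be $x_1+x_2$, its
transverse current to be $(x_1+x_2)P_z/2m$, and its diamagnetic coefficient to
be $w_+/2m$.

For the spin operators, write
$x_1\sigma_{1z}+x_2\sigma_{2z}=(x_1+x_2)s_++(x_1-x_2)s_-$, with
$s_\pm=\frac12(\sigma_{1z}\pm\sigma_{2z})$. The operator $s_+$ is diagonal. The
operator $s_-$ connects the singlet with the triplet state of zero projection,
with unit matrix element. Rotational invariance allows the same two structures
between the states $|d\rangle$, with free coefficients, and these define
$\rho_0$ and $\rho_x$. Hence $\langle\phi|X|\phi'\rangle=(m^2/4\pi)\Lambda_x$,
where
\begin{equation}\label{Lambda}
\Lambda_x=\begin{cases}
(x_1+x_2)(J-\frac12r_j)&\text{(density)}\,,\\[3pt]
(x_1+x_2)(J-\frac12\rho_0)\,s_++(x_1-x_2)(J-\frac12\rho_x)\,s_-
&\text{(spin)}\,.
\end{cases}
\end{equation}

The term of $W$ with two factors of $t$ is then
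$m^2\,{\rm tr}[f\Lambda_xf'\Lambda_y]$. The terms with one factor are
${\rm tr}\,t\langle0|G_0XG_0'YG_0|0\rangle$ and its mirror image. They give $S$
when $X$ and $Y$ act on the same nucleon and $M$ otherwise, with the prefactor
$(-4\pi/m)(-m)^3/4\pi=m^2$. This establishes Eq.~(\ref{Fgen}).

The diamagnetic operator equals $u/m$ on two nucleons and $w_+/2m$ on
$|d\rangle$. Its trace with $G-G_0$ is
$-\sum_j\nu_jf_j(u/2\kappa-w_+r_j/4)$, which gives Eq.~(\ref{dia}). The trace of
$G-G_0$ alone gives Eq.~(\ref{Zint}) for the interaction part of the pair
partition function, and hence Eq.~(\ref{dens}).

These couplings exhaust the two-body operators of the pionless theory at
next-to-leading order~\cite{crs,ds}. We neglect strange quarks, so there is no
isoscalar axial current. Isospin symmetry then makes $\rho_0$ and $\rho_M$ the
same for the electromagnetic and weak magnetic currents. The deuteron magnetic
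moment, $(\mu_p+\mu_n)(1-\gamma_t\rho_0)/(1-\gamma_tr_t)$, requires
$\rho_0\simeq r_t$. This constant does not enter $T_P$ or $T_L$. In the notation
of Ref.~\cite{ds}, $\rho_M=-2l_1/(\mu_p-\mu_n)$, and thermal neutron capture on
protons gives $\rho_M\simeq1.9$~fm. The length $\rho_A$ plays the same role in
the breakup of the deuteron by neutrinos. The value $(r_s+r_t)/2$ used in our
illustrations is the effective-range estimate for a purely one-body
operator~\cite{bl}; the formulas hold for any value.

\end{document}
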